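\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newenvironment{proof}{\noindent {\sc Proof}.}
 {\phantom{a} \hfill \framebox[2.2mm]{ } \bigskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\title{Resolvable cycle decompositions\\ of complete equipartite multigraphs\\
via detachment with prescribed cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahmanian and \v{S}ajna showed that every cycle decomposition of $\lambda mK_n$ can be detached to one of $\lambda K_{n\times m}$ in which each cycle becomes $m$ times as long. They asked for a form of detachment whose cycle lengths need not be multiples of $m$. For all large $m$, we prove a detachment theorem in which the cycle lengths are prescribed. We deduce that the Oberwolfach Problem for $\lambda K_{n\times m}$ has a solution for every simple admissible 2-factor once $nm$ exceeds an absolute constant. If $n\ne3$, the types of the 2-factors can even be chosen independently, which settles the Hamilton-Waterloo Problem for these graphs. For $n=3$ this stronger statement is false.
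\end{abstract}

\tableofcontents

\section{Introduction}

All graphs considered here are finite and loopless. We write $\lambda K_n$ for the complete graph of order $n$ with every edge taken $\lambda$ times, and $\lambda K_{n\times m}$ for the corresponding complete multipartite multigraph with $n$ parts of size $m$. A {\em decomposition} of a graph is a family of subgraphs whose edge sets partition its edge set. A {\em cycle decomposition} consists of cycles, and a {\em 2-factorization} of spanning 2-regular subgraphs; in both cases one 1-factor is added if the graph is regular of odd degree.

The Oberwolfach Problem asks for a 2-factorization in which all 2-factors are isomorphic to a given graph. The Hamilton-Waterloo Problem allows two given graphs, and the generalized Oberwolfach Problem prescribes each 2-factor separately; see \cite{BDT} for a survey. For complete graphs of large order, the first two problems were solved by Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO}. Keevash and Staden \cite{KS} solved all three, in every large dense quasirandom regular graph. These results reach $K_{n\times m}$ only when the number of parts exceeds a large unspecified constant. For regular graphs of degree slightly above three quarters of the order, an approximate solution follows from recent work of Delcourt and Postle \cite{DP}.

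When the number of parts is small, the known results restrict the 2-factors. The Oberwolfach Problem for $\lambda K_{n\times m}$ is solved when all cycles have the same length \cite{Liu,LL}, and for $K_{n\times m}$ with $m$ even when all cycles have even length \cite{Pio,BDP}. Bahmanian and \v{S}ajna \cite{BS} obtained many further cases by {\em detachment}. Their main theorem \cite[Theorem 3.2]{BS} turns each cycle $C$ of a cycle decomposition of $\lambda mK_n$ into one cycle of $\lambda K_{n\times m}$, which spans the parts corresponding to the vertices of $C$. The new cycle lengths are therefore multiples of $m$, and \cite{BS} closes with the problem of removing this restriction.

We solve that problem for all large $m$. In Theorem~\ref{thm:main}, the objects to be detached are arbitrary simple 2-regular graphs whose vertices have been assigned to the parts. As a special case, each cycle of length $c$ in the setting of \cite{BS} may be replaced by cycles of lengths $cm_1,\ldots,cm_t$, where the partition $m=m_1+\dots+m_t$ is chosen separately for each cycle (Corollary~\ref{cor:direct}). The main application is Theorem~\ref{thm:OP}. Above an absolute bound on the order $nm$, it solves the Oberwolfach Problem for all $\lambda K_{n\times m}$, and the generalized problem whenever $n\neq3$.

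The proof rests on Keevash's theorem on coloured designs \cite{K2,K3}. Encoding the cycles of a 2-factor as wheels with a common hub is an idea used in \cite{K2,GJKKO,KS}. Our way of treating a path as the rim of a wheel is a variant of the rewiring of \cite{GJKKO} and the twisting of \cite{KS}. To join the paths into cycles, we distribute small components among the blocks of a resolvable design, as Messuti, R\"odl and Schacht \cite{MRS} did for approximate packings, and then permute each block at random.

Section~\ref{sec:term} fixes the terminology, and Section~\ref{sec:det} contains the detachment theorem. In Section~\ref{sec:out} we assign the vertices of given 2-factors to the parts so that this theorem applies. The Oberwolfach Problem is treated in Section~\ref{sec:OP}. We end with the exceptional case $n=3$ and the limitations of the method.

\section{Terminology}\label{sec:term}

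A 2-regular graph has {\em type} $T=[c_1,\ldots,c_t]$ if its cycle lengths are $c_1,\ldots,c_t$, and we write $cT=[cc_1,\ldots,cc_t]$. A 2-factorization has type $[T_1,\ldots,T_k]$ if its 2-factors have types $T_1,\ldots,T_k$. We call $T$ {\em admissible} for $K_{n\times m}$ if its entries are at least 3, have sum $nm$, and are even in case $n=2$. Every 2-factor of $K_{n\times m}$ has an admissible type.

The parts of $\lambda K_{n\times m}$ are $V_a=\{a\}\times X$ for $a\in\ZZ_n$, where $X$ is a set of $m$ {\em labels}. An edge is {\em flat} if its ends have the same label. Throughout, $\cG=\lambda K_{n\times m}-I$, where $I$ is empty or is a 1-factor consisting of flat edges.

A {\em projection} of a simple 2-regular graph $F$ is a proper colouring $\phi:V(F)\to\ZZ_n$ in which each {\em fibre} $\phi^{-1}(a)$ has size $0$ or $m$. An {\em $ab$-edge} is an edge whose ends have colours $a$ and $b$. An {\em $(a;b,c)$-vertex} is a vertex of colour $a$ whose two neighbours have colours $b$ and $c$, where $b=c$ is allowed.

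\begin{defn}{\rm
An {\em outline} of $\cG$ is a family $(F_w,\phi_w)_{w\in W}$ of non-empty simple 2-regular graphs with projections such that, for all $a\ne b$, the total number of $ab$-edges equals the number of edges of $\cG$ between $V_a$ and $V_b$. A {\em detachment} of the outline is a decomposition of $\cG$ into copies of the graphs $F_w$ in which every vertex of colour $a$ is placed in $V_a$.

The outline is {\em rigid} if, for all $a\neq b$, all vertices of $V_a$ send the same number of edges of $\cG$ to $V_b$, and within each $F_w$ all vertices of colour $a$ have the same number of neighbours of colour $b$.

Given $\delta>0$ and $a\in\ZZ_n$, define a graph $\Gamma_a$ on $\ZZ_n\setminus\{a\}$ as follows. Join $b$ and $b'$ if, for some $c$, at least $\delta m$ of the graphs $F_w$ have both at least $\delta m$ $(a;b,c)$-vertices and at least $\delta m$ $(a;b',c)$-vertices. The outline is {\em $\delta$-flexible} if every $\Gamma_a$ is connected.}
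\end{defn}

For $n=2$, every outline is $\delta$-flexible. We shall use the standard inequalities of Bernstein, Hoeffding and McDiarmid. We also need the Hajnal--Szemer\'edi Theorem \cite{HS} in the following form: for $n\ge3$, a simple 2-regular graph has a proper $n$-colouring whose class sizes differ by at most one.

\section{Detachment}\label{sec:det}

Our main tool is a special case of Keevash's theorem. It concerns decompositions of a coloured multidigraph into directed wheels whose $2\ell$ arcs all have different colours, with rims in $X$ and hubs in $W$. The labelled complex in \cite{K3} is taken to consist of all injections respecting this partition. Compare \cite[Section 3]{KS}, where the theorem is specialized to wheels with fewer colours.

\begin{theo}\label{thm:Kee}{\rm\cite[Theorem 7.4]{K3}}
For every $\ell\ge3$ there is an integer $h$ such that, for every $\omega>0$, the following holds for some $\varepsilon>0$ and all large $N$.

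Let $X$ and $W$ be disjoint sets with $|X|+|W|=N$. For $i\in\ZZ_\ell$, let $g_i:X\times X\to\NN$ vanish on the diagonal, and let $X_{w,i}\subseteq X$ for $w\in W$. Call $(w;x_0,\ldots,x_{\ell-1})$ a {\em wheel} if the $x_i$ are distinct, and $x_i\in X_{w,i}$ and $g_i(x_i,x_{i+1})>0$ for all $i$. Assume the following.
\begin{description}
\item[(K1)] For all $x$ and $i$ we have $\sum_y g_i(x,y)=\sum_y g_{i-1}(y,x)=|\{w:x\in X_{w,i}\}|$, and $|X_{w,i}|$ does not depend on $i$.
\item[(K2)] The wheels have weights in $[\omega N^{1-\ell},\omega^{-1}N^{1-\ell}]$ such that those with $(x_i,x_{i+1})=(x,y)$ have total weight $(1\pm\varepsilon)g_i(x,y)$, and those with hub $w$ and $x_i=x$ have total weight $1\pm\varepsilon$ whenever $x\in X_{w,i}$.
\item[(K3)] Any list of at most $h$ conditions of the forms $g_i(x,y)>0$, $g_i(y,x)>0$ and $y\in X_{w,i}$, in which no $x$ or $w$ occurs twice, is satisfied by at least $\omega N$ elements $y\in X$. Any list of at most $h$ conditions of the form $x\in X_{w,i}$, in which no $x$ occurs twice, is satisfied by at least $\omega N$ elements $w\in W$.
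\end{description}
Then there is a family of wheels in which, for every $i$, each pair $(x,y)$ occurs exactly $g_i(x,y)$ times as $(x_i,x_{i+1})$, and each pair $(w,x)$ with $x\in X_{w,i}$ occurs exactly once as $(w,x_i)$.
\end{theo}

We can now state and prove the detachment theorem.

\begin{theo}\label{thm:main}
For all $n\ge2$, $\lambda\ge1$ and $\delta>0$ there is $m_0$ such that, for $m\ge m_0$, every rigid or $\delta$-flexible outline of $\cG=\lambda K_{n\times m}-I$ has a detachment.
\end{theo}

\begin{proof}
Otherwise there is a sequence of counterexamples with $m\to\infty$. Asymptotic notation refers to this sequence, and all estimates are uniform over the labels, indices and blocks involved. Put $C=\lambda n^2$. Each $F_w$ has at least $2m$ edges, so $|W|\le Cm$. Fix $\theta=\min\{\delta/2,10^{-4}/C\}$ and an integer $L\ge4n/\theta$.

\step{Step 1: cutting the graphs into pieces.}
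Whenever $F_w$ has at least $m/(4C)$ $ab$-edges, select $\lfloor\log m\rfloor$ of them as {\em spare edges}. Do this so that no two spare edges of $F_w$ meet or are joined by an edge. There are at least $\lambda m^2-m$ $ab$-edges in all, and at most $2m$ in each graph. Hence at least $m/3$ graphs have spare $ab$-edges. Choose a set $Z_w$ of $O(m^{5/6})$ vertices that contains the ends of the spare edges and their neighbours, such that every component of $F_w-Z_w$ has at most $m^{1/6}$ vertices.

A component of $F_w-Z_w$ that is a cycle of length less than $3L$ is called a {\em piece}. Split each component with at least $3L$ vertices into three or more vertex-disjoint paths, each with between $L$ and $2L$ vertices. If the ends of such a path have the same colour, shorten it by one vertex. The resulting paths are also pieces.

Write each piece as $v_0v_1\cdots v_\ell$, with $v_\ell=v_0$ for a cycle, so that $3\le\ell<3L$. Its {\em pattern} is its colour sequence $\tau=(a_0,\ldots,a_\ell)$. The piece is a cycle exactly when $a_0=a_\ell$. Let $P$ be the number of possible patterns. If $F_w$ has fewer than $m/(3L^2P)$ pieces of some pattern, we no longer regard these as pieces.

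Let $p_{w,\tau}m$ be the number of remaining pieces of pattern $\tau$ in $F_w$, and put
$$W_\tau=\{w:p_{w,\tau}>0\},\qquad d_\tau=\frac1m\sum_w p_{w,\tau}.$$
Passing to a subsequence, assume that every $|W_\tau|/m$ converges. Call $\tau$ {\em rich} if the limit is positive, and {\em poor} otherwise. The non-zero $p_{w,\tau}$ are bounded away from zero, and so is $d_\tau$ for rich $\tau$. For poor $\tau$ we have $d_\tau=o(1)$.

A vertex is {\em inner} if it lies in a piece and is not an end of a path piece; all other vertices are {\em outer}. An edge that lies in no piece is a {\em link}. Both ends of a link are outer. Each $F_w$ has at most $3nm/L+m/L+o(m)\le\theta m$ outer vertices, and hence at most $\theta m$ links. If $\Lambda_{ab}$ is the total number of links that are $ab$-edges, then
\begin{equation}\label{eq:count}
\Lambda_{ab}+\sum_{(\tau,i):\ \{a_i,a_{i+1}\}=\{a,b\}}d_\tau m^2=\lambda m^2+O(m).
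\end{equation}

A {\em labelling} of $F_w$ is a map $V(F_w)\to X$ that is bijective on each non-empty fibre and gives the two ends of each path piece the same label. It places a vertex of colour $a$ and label $x$ at $(a,x)$. Let $X_{w,\tau,i}$ be the set of labels of the vertices $v_i$ of the pieces of pattern $\tau$. To {\em realize} $(w,\tau)$ is to choose tuples $(x_0,\ldots,x_{\ell-1})$ whose $i$-th entries run exactly once through $X_{w,\tau,i}$ for each $i$, and for each tuple a walk
$$(a_0,x_0),\ (a_1,x_1),\ \ldots,\ (a_{\ell-1},x_{\ell-1}),\ (a_\ell,x_0)$$
in $\cG$. These walks are disjoint cycles or paths. They occupy the same vertices as the pieces of pattern $\tau$, and the paths join the same pairs of ends. So if we place the links according to the labelling and realize every $(w,\tau)$, we obtain a copy of $F_w$ that respects $\phi_w$. We shall do this using each edge of $\cG$ once.

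\step{Step 2: a random partial labelling.}
A {\em selector} $A$ assigns to each $w$ a set $A_w\subseteq V(F_w)$, in one of the following boundedly many ways:
\begin{itemize}
\item the vertices $v_i$ of the pieces of pattern $\tau$;
\item the inner $(a;b,c)$-vertices, or the outer $(a;b,c)$-vertices;
\item the vertices of colour $a$ outside $Z_w$ that have a neighbour in $Z_w$.
\end{itemize}
Put $p_w(A)=|A_w|/m$, and let $X_w(A)$ be the set of labels given to vertices of $A_w$.

A {\em role} is a pair $(\tau,i)$ with $\tau$ rich and $0\le i<\ell$. It may be given to edges between $V_{a_i}$ and $V_{a_{i+1}}$. Let $g_{\tau,i}(x,y)$ be the number of edges between $(a_i,x)$ and $(a_{i+1},y)$ with this role. A pair of distinct labels is {\em occupied} if some edge of $\cG$ with these labels has been used. Let $u(x,y)$ be the indicator function of occupied pairs. Set
$$d(g_{\tau,i})=d_\tau,\qquad d(u)=\frac{2}{m^2}\sum_{\{a,b\}}\Lambda_{ab}\le2C\theta,$$
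and give the transpose of a function the same value of $d$.

We shall label all outer vertices outside $Z_w$ and all but $o(m)$ inner vertices of each $F_w$, injectively on fibres. We shall place the links that avoid the sets $Z_w$ on distinct non-flat edges, and give roles to some unused non-flat edges. The following will hold whenever $r,s\le h^*$, where $h^*\geq 2$ is at least every $h$ given by Theorem~\ref{thm:Kee} for $\ell<3L$.
\begin{description}
\item[(P1)] Let $x_1,\ldots,x_s$ be distinct labels and $A^1,\ldots,A^s$ selectors. Let the weights $\gamma_w$ all be 1, or let them be $1/p_{w,\tau}$ on some $W_\tau$ and 0 elsewhere. Then
$$\sum_w\gamma_w\prod_{j}\one[x_j\in X_w(A^j)]=\sum_w\gamma_w\prod_jp_w(A^j)+o(m).$$
\item[(P2)] Let $x_1,\ldots,x_s$ be distinct labels, $w_1,\ldots,w_r$ distinct indices, and $A^1,\ldots,A^r$ selectors. Let each of $g^1,\ldots,g^s$ be $u$, some $g_{\tau,i}$, or its transpose. Then
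$$\sum_{y\in X}\prod_jg^j(x_j,y)\prod_l\one[y\in X_{w_l}(A^l)]=m\prod_jd(g^j)\prod_lp_{w_l}(A^l)+o(m).$$
\end{description}

{\em The blocks.} Take a prime $q$ with $Cm\le q^3\le8Cm$, and let $\kappa=\lfloor m/q^2\rfloor$. Then $\kappa<q\le9C\kappa$. Identify $X$ with a subset of $\ZZ_q\times\ZZ_q^2$ that contains $\{0,\ldots,\kappa-1\}\times\ZZ_q^2$ and is contained in $\{0,\ldots,\kappa\}\times\ZZ_q^2$. For $\alpha,\beta\in\ZZ_q^2$, define the {\em block}
$$B_{\alpha,\beta}=X\cap\{(i,i\alpha+\beta):i\in\ZZ_q\}.$$
Blocks have size $\kappa$ or $\kappa+1$, and each label lies in $q^2$ blocks. Two labels lie in exactly one common block if their first coordinates differ, and in none otherwise. For $\sigma\in\ZZ_q^3$, the {\em spread} $\sigma$ consists of the $q^2$ blocks with $\alpha=(\sigma_1,\sigma_2+\sigma_3\beta_1)$. Each spread partitions $X$, each block lies in $q$ spreads, and two spreads share at most $q$ blocks.

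Assign distinct spreads to the indices $w$ uniformly at random. Send each component of $F_w-Z_w$ independently to a uniformly random block of the spread of $w$. The components have at most $m^{1/6}$ vertices and $\kappa=\Theta(m^{1/3})$. So by Bernstein's inequality, with high probability every block of the spread of $w$ receives $(p_w(A)+o(1))\kappa$ vertices of each $A_w$. Likewise it receives a $q^{-2}$ share of the $ab$-links of $F_w$, with error $o(\kappa)$. By Hoeffding's inequality for sampling without replacement, every block then receives $(\Lambda_{ab}/m^2+o(1))\kappa^2$ $ab$-links in all. Fix such an outcome.

{\em Inside a block.} Consider the outer vertices sent to a block $B$. Regard the two ends of each path piece as one node, and every other outer vertex as a node. For each $w$, the nodes and links form a simple graph of maximum degree at most 2, with at most $2\theta\kappa$ nodes. There are at most $2\theta\kappa q\le\kappa^2/500$ nodes altogether. Label them one at a time from $B$, placing each link once both ends are labelled. Avoid
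\begin{itemize}
\item the at most $2\theta\kappa$ labels already used for the same $w$;
\item the at most $\kappa/50$ labels already given to $\kappa/10$ or more nodes;
\item the at most $2(\kappa/5+2)$ labels forming an occupied pair with the label of a neighbour.
\end{itemize}
A label is always available, and distinct links receive distinct pairs of labels.

Next give the inner vertices sent to $B$ labels from $B$, injectively on each fibre, for as long as possible. Since $B$ received $\kappa+o(\kappa)$ vertices of each non-empty fibre, only $o(\kappa)$ of these remain unlabelled. Finally, by (\ref{eq:count}), we can give each role $(\tau,i)$ to $(d_\tau+o(1))\kappa^2$ unused non-flat edges with both labels in $B$.

Thus each $X_w(A)$ has density $p_w(A)+o(1)$ in each block of the spread of $w$. Each function $g$ in (P2) has average $d(g)+o(1)$ over the ordered pairs of distinct labels in each block.

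{\em Permuting the blocks.} Independently for each block, apply a uniformly random permutation of its labels to everything constructed in that block. This creates no conflicts, because a pair of labels lies in at most one block, spreads are partitions, and $I$ is flat.

In (P1), for all but $O(q)$ indices $w$ the labels $x_j$ lie in different blocks of the spread of $w$, so the indicators are independent. In (P2), consider the blocks through $x_j$ and $y$, and the blocks through $y$ in the spreads of the $w_l$. For all but $O(q^2)$ labels $y$, these $s+r$ blocks exist and are distinct, so the factors are independent. Hence both sums have the stated expectation, up to $o(m)$.

Each sum depends on $O(q^2)$ permutations, and changing one permutation changes it by $O(q)$. By McDiarmid's inequality, a deviation of $m^{3/4}$ has probability $\exp(-\Omega(m^{1/6}))$. There are only polynomially many sums, so some outcome satisfies (P1) and (P2).

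In Steps 3--6 we change the labels of $o(m)$ vertices of each $F_w$, and the occupant of each vertex of $\cG$ for $o(m)$ indices $w$. We also use, or change the roles of, $o(m)$ further edges at each vertex. An edge loses its role when it is used. Such changes preserve (P1) and (P2), so we may apply these properties throughout.

\step{Step 3: completing the labellings.}
Consider in turn each flat edge of $\cG$, say between $(a,x)$ and $(b,x)$. Choose $w$ such that $F_w$ has an unused spare $ab$-edge and no outer vertex of $F_w$ has label $x$. Give both ends of that spare edge the label $x$, and place it on the flat edge. Such a $w$ exists. Indeed, of the at least $m/3$ graphs with spare $ab$-edges, only $o(m)$ have used them all, and by (P1) at most $C\theta m+o(m)$ have an outer vertex labelled $x$.

Now label the other vertices of the sets $Z_w$ one at a time, placing links as before. Avoid the labels of outer vertices of the same graph, and those forming an occupied pair with the label of a neighbour. Also avoid the $O(m^{11/12})$ labels already given to $m^{11/12}$ or more vertices of these sets. By (P1), each label is carried by only $o(m)$ vertices adjacent to the sets $Z_w$. So this step occupies $o(m)$ new pairs at each label, and by (P2) each label lies in at most $2C\theta m+o(m)$ occupied pairs. Hence a label is always available, and all links are placed on distinct edges.

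An inner vertex whose position has been taken by a vertex of $Z_w$ loses its label. Put the unlabelled inner vertices into the vacant positions of their fibres. By (P1), each position was vacant for only $o(m)$ indices. Every $F_w$ now has a labelling, and every flat edge of $\cG$ has been used.

\step{Step 4: balancing.}
Fix $a$. For $b\ne a$ and $x\in X$, count the neighbours of colour $b$ of the vertex of $F_w$ placed at $(a,x)$, and sum over $w$. Subtract the number of edges of $\cG$ from $(a,x)$ to $V_b$, and call the result $e_b(x)$. By (P1), $e_b(x)=o(m)$. By the definition of an outline, $\sum_xe_b(x)=0$. Since $\cG$ is regular, $\sum_be_b(x)$ is independent of $x$, and so it is also zero.

We arrange that every $e_b(x)$ is zero. For a rigid outline this is already so, since $e_b(x)$ is independent of $x$. For a flexible outline, take a spanning tree of $\Gamma_a$. Let $b$ be a leaf, $b'$ its neighbour, and $c$ a colour witnessing the edge $bb'$. Suppose $e_b(x)>0>e_b(x')$. As $\theta\le\delta/2$, property (P1) gives at least $\delta^3m/4-o(m)$ indices $w$ for which $(a,x)$ holds an inner $(a;b,c)$-vertex and $(a,x')$ holds an inner $(a;b',c)$-vertex. Choose such an index that has been chosen least often, and exchange the labels of the two vertices.

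This lowers $e_b(x)$ and raises $e_b(x')$ by one, and has the opposite effect on $e_{b'}$. Repeat until $e_b$ vanishes, delete $b$ from the tree, and continue. At the last vertex of the tree the function vanishes automatically. Each label takes part in $o(m)$ exchanges. There are thus $o(m^2)$ exchanges in all, and by our choice each index takes part in $o(m)$ of them.

\step{Step 5: poor patterns.}
There are $o(m)$ pairs $(w,\tau)$ with $\tau$ poor and $w\in W_\tau$. We realize them one after another. Each realization uses at most $2n$ edges at each label. Write $X_i=X_{w,\tau,i}$, and call two labels compatible if they are distinct and their pair is not occupied before this realization. Since $|X_i|=\Omega(m)$, property (P2) shows that each label is compatible with at least $4/5$ of each $X_i$.

By Hall's Theorem, there are perfect matchings of compatible labels from $X_0$ to $X_1$, and so on up to $X_{\ell-2}$. They form tuples $(x_0,\ldots,x_{\ell-2})$. Join such a tuple to $y\in X_{\ell-1}$ if $y$ is compatible with both $x_0$ and $x_{\ell-2}$. This balanced bipartite graph has minimum degree at least $\frac35|X_0|$, so it too has a perfect matching. This realizes $(w,\tau)$ on unused edges.

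\step{Step 6: exact degrees.}
For rich $\tau$ put $t_{\tau,i}(x)=|\{w:x\in X_{w,\tau,i}\}|$, with $t_{\tau,\ell}=t_{\tau,0}$. The {\em quota} of the role $(\tau,i)$ is $t_{\tau,i}(x)$ at $(a_i,x)$, and $t_{\tau,i+1}(x)$ at $(a_{i+1},x)$. Its quotas have the same sum over $V_{a_i}$ as over $V_{a_{i+1}}$. By (P1) and (P2), both its quota and its degree at each of these vertices are $d_\tau m+o(m)$.

Fix $a\ne b$, and consider the roles for edges between $V_a$ and $V_b$. By (\ref{eq:count}) there is at least one; call it $\rho^*$. By Step 4, the quotas of these roles at any vertex add up to the number of unused edges between $V_a$ and $V_b$ at that vertex. In particular, only $o(m)$ of these edges at each vertex have no role. Give them the role $\rho^*$.

Treat each other role $\rho$ in turn. First transfer edges greedily between $\rho$ and $\rho^*$, moving $o(m)$ at each vertex, until $\rho$ has the right total number of edges. If $\rho$ now exceeds its quota at a vertex $v$, then it falls short at some $v'$ in the same part. By (P2), there are $\Omega(m)$ vertices $z$ such that an edge $vz$ has role $\rho$ and an edge $v'z$ has role $\rho^*$. Choose such a $z$ that has been chosen least often, and exchange the roles of the two edges. No other degree changes. After $o(m)$ exchanges at each vertex, $\rho$ meets all its quotas. When all other roles have been treated, so does $\rho^*$.

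\step{Step 7: rich patterns.}
Fix a rich $\tau$. We apply Theorem~\ref{thm:Kee} to $X$ and $W_\tau$, with $g_i=g_{\tau,i}$ and $X_{w,i}=X_{w,\tau,i}$. Write $d=d_\tau$ and $p_w=p_{w,\tau}$. The $g_i$ vanish on the diagonal by Step 3, and they are bounded by $\lambda$. Step 6 gives (K1). Properties (P1) and (P2) give (K3) for some constant $\omega>0$.

For (K2), give the wheel $(w;x_0,\ldots,x_{\ell-1})$ the weight
$$\frac{\prod_ig_i(x_i,x_{i+1})}{d^{\ell}(p_wm)^{\ell-1}}=\Theta(m^{1-\ell}).$$
Fix $w$ and $x_0\in X_{w,0}$, and sum over the other labels using (P2). Each of $x_1,\ldots,x_{\ell-2}$ contributes a factor $(1+o(1))dp_wm$, and $x_{\ell-1}$ contributes $(1+o(1))d^2p_wm$. Tuples with a repeated label are negligible. The total weight is therefore $1+o(1)$.

If instead we fix $(x_0,x_1)=(x,y)$, the same calculation and (P1) give the total weight
$$(1+o(1))\frac{g_0(x,y)}{dm}\sum_{w\in W_\tau}\frac{\one[x\in X_{w,0}]\,\one[y\in X_{w,1}]}{p_w}=(1+o(1))\,g_0(x,y).$$
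The other positions are symmetric. So (K2) holds for large $m$, after decreasing the constant $\omega$ if necessary.

The wheels with hub $w$ provided by Theorem~\ref{thm:Kee} realize $(w,\tau)$. Together, these realizations use every edge with a role $(\tau,i)$ exactly once. Doing this for all rich patterns completes a detachment, a contradiction.
\end{proof}

The rigid case gives the promised strengthening of \cite[Theorem 3.2]{BS} for large $m$. That theorem is the case in which every $M_i$ below equals $[m]$.

\begin{cor}\label{cor:direct}
Let $m$ be sufficiently large in terms of $n$ and $\lambda$. Let $\{C_1,\ldots,C_k\}$ be a cycle decomposition of $\lambda mK_n$ on the vertex set $\ZZ_n$, where $C_i$ has length $c_i\ge2$. For each $i$, let $M_i$ be any multiset of positive integers with sum $m$, where $1\notin M_i$ if $c_i=2$. Then $\lambda K_{n\times m}$ decomposes into 2-regular graphs $F_1,\ldots,F_k$, and a 1-factor if its degree is odd, such that
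$$F_i\mbox{ has type }c_iM_i\qquad\mbox{and}\qquad V(F_i)=\bigcup_{a\in V(C_i)}V_a.$$
\end{cor}

\begin{proof}
If the given decomposition contains a 1-factor, let $I$ consist of the edges $(a,x)(b,x)$ with $ab$ in that 1-factor and $x\in X$. Otherwise let $I$ be empty. Project a graph of type $c_iM_i$ by winding each cycle of length $c_ij$ exactly $j$ times around $C_i$. Each edge of $C_i$ then accounts for $m$ edges. We obtain a rigid outline, and Theorem~\ref{thm:main} applies.
\end{proof}

Since the vertex sets are the same as in \cite{BS}, parallel classes are preserved, and almost 2-factors become holey 2-factors. Corollary~\ref{cor:direct} thus also extends the results of \cite{BS} on $\alpha$-resolvable decompositions and cycle frames to these shorter cycles.

\section{Outlines of 2-factorizations}\label{sec:out}

To reach arbitrary cycle lengths, we need flexible outlines. In this section $n\ge3$ and $\lambda$ are fixed, and $m$ is large. For a 2-regular graph $F$, let $t(F)$ be the number of its vertices that do not lie in triangles.

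\begin{lemma}\label{lem:proj}
There are positive constants $\eta$ and $M$, depending only on $n$, such that every simple 2-regular graph $F$ of order $nm$ has a projection with the following properties.
\begin{enumerate}[(i)]
\item The numbers of $ab$-edges, for the various pairs $a\ne b$, differ by at most $M$.
\item For all distinct $a,b,c$, there are at least $\eta m$ $(a;b,c)$-vertices.
\item For all $a\ne b$, there are at least $\eta t(F)-M$ $(a;b,b)$-vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
An Euler tour of the line digraph of the complete digraph on $\ZZ_n$ gives a cyclic colour sequence $Q$ in which every word $bac$ with $b\ne a\ne c$ occurs exactly once. Let $r$ be its length. Reduce $F$ by the following operations for as long as possible: shorten a cycle of length at least $r+4$ by $r$, or delete $n!$ cycles of the same length $\ell<r+4$. The remaining graph has bounded order, divisible by $n$. Colour it properly with $n$ classes of equal size.

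Now undo the operations in reverse order. To lengthen a cycle, take an edge $vv'$ of it, and insert before $v$ a path coloured by one period of $Q$, starting with the colours of $v$ and $v'$. This increases the number of $(a;b,c)$-vertices by their number in $Q$. To restore $n!$ cycles, colour one of them alternately 0 and 1, except that its last vertex gets colour 2. Colour the others by the images of this colouring under the other permutations of $\ZZ_n$.

Each step adds equally many vertices of each colour, and equally many edges for each pair of colours. So we obtain a projection satisfying (i). Each step adds boundedly many vertices, including an $(a;b,c)$-vertex for all distinct $a,b,c$. Unless it restores triangles, it also adds an $(a;b,b)$-vertex for all $a\ne b$. This gives (ii) and (iii).
\end{proof}

\begin{lemma}\label{lem:outline}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $m$. Let $k=\lfloor\lambda(n-1)m/2\rfloor$, and let $F_1,\ldots,F_k$ be simple 2-regular graphs of order $nm$. If $n=3$, assume that $t(F_w)\ge\varepsilon m$ for all $w$. Then the $F_w$ have projections forming a $\delta$-flexible outline of $\lambda K_{n\times m}-I$, for some $I$.
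\end{lemma}

\begin{proof}
Note that $k\ge m$. Start with the projections from Lemma~\ref{lem:proj}. If $n=3$, each graph has exactly $m$ $ab$-edges for every pair, because each fibre meets $2m$ edges. So we have an outline, and it is flexible by (ii) and (iii).

Let $n\ge4$. Then (ii), with any constant in place of $\eta$, makes each $\Gamma_a$ complete for a suitable $\delta$. It remains to correct the numbers of edges. Let $a,a',b,b'$ be distinct and $c\notin\{a,a'\}$. A {\em switch} exchanges the colours of an $(a;b,c)$-vertex and an $(a';b',c)$-vertex in the same graph. The result is a projection with one fewer $ab$-edge and $a'b'$-edge, and one more $ab'$-edge and $a'b$-edge. We shall make $O(1)$ switches in each graph.

\step{Case 1:} $n\ge5$. Let $I$ be empty if $\lambda(n-1)m$ is even, and otherwise any 1-factor of flat edges. Let $z_{ab}$ be the total number of $ab$-edges minus the number of edges of $\cG$ between $V_a$ and $V_b$. Then $z_{ab}=O(m)$ by (i), and $\sum_bz_{ab}=0$ for every $a$.

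For $a=n-1,\ldots,3$ in turn, make all $z_{ab}$ zero as follows. While there are $b,b'<a$ with $z_{ab}>0>z_{ab'}$, choose $a'<a$ different from $b,b'$, and make a switch with $c$ a fifth colour. At the end only $z_{01},z_{02},z_{12}$ can be non-zero, and the equations $\sum_bz_{ab}=0$ force them to vanish. This takes $O(m)$ switches. By (ii), we can spread them evenly over the $k$ graphs.

\step{Case 2:} $n=4$. Since each fibre meets $2m$ edges, any projection has equally many $01$- and $23$-edges, and likewise for the other two 1-factors of $K_4$. Call these three numbers $u_1,u_2,u_3$. We claim that each $F=F_w$ has a projection in which they differ by at most one and (ii) holds with some constant.

If $t(F)\ge m/2$, then (ii) and (iii) allow switches with $c=b$. Such a switch lowers any chosen $u_i$ by one and raises any other by one. By (i), boundedly many suffice.

If $t(F)<m/2$, then $F$ has $R>7m/6$ triangles. Colour its other cycles properly with colours $0,1,2$, with class sizes $s_0,s_1,s_2$ differing by at most one, and put $s_3=0$. For each $a$, colour $s_a+R-m$ triangles with the three colours other than $a$. These four numbers exceed $m/6$ and have sum $R$, and every fibre has size $m$. Each triangle contributes 1 to each $2u_i$. The other cycles contribute $s_0+s_1-s_2$, $s_0+s_2-s_1$ and $s_1+s_2-s_0$, respectively. This proves the claim.

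Permuting the colours induces every permutation of $u_1,u_2,u_3$. We can therefore arrange, one graph at a time, that their totals $U_1,U_2,U_3$ also differ by at most one. These totals have sum $2mk$, which is $3\lambda m^2$ if $\lambda m$ is even and $3\lambda m^2-m$ otherwise. In the first case each $U_i$ equals $\lambda m^2$, and we take $I$ empty. In the second case, the numbers $\lambda m^2-U_i$ are non-negative and have sum $m$. Form $I$ by copying the $i$-th 1-factor of $K_4$ at $\lambda m^2-U_i$ of the labels. In both cases we have an outline.
\end{proof}

\section{The Oberwolfach Problem for complete equipartite multigraphs}\label{sec:OP}

Two further results will be needed. A simple graph of order $N$ and edge density $d$ is {\em $(\varepsilon,t)$-typical} if every set of $s\le t$ vertices has $((1\pm\varepsilon)d)^sN$ common neighbours.

\begin{theo}\label{thm:KS}{\rm\cite[Theorem 1.1]{KS}}
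For every $\alpha>0$ there are $t$ and $\varepsilon>0$ such that, for large $N$, every $(\varepsilon,t)$-typical $2r$-regular graph of order $N$ with $r>\alpha N$ decomposes into any given $r$ simple 2-regular graphs of order $N$.
\end{theo}

\begin{theo}\label{thm:K4}{\rm\cite{BKLOT,Mon}}
There is $\varepsilon_0\in(0,1/10)$ such that the following holds for large $m$. A simple 4-partite graph with parts of size $m$ decomposes into copies of $K_4$ if every vertex has the same number of neighbours in each of the other three parts, and this number is at least $(1-\varepsilon_0)m$.
\end{theo}

\begin{theo}\label{thm:OP}
There is an absolute constant $N_0$ with the following property. Let $\lambda\ge1$, $n\ge2$ and $nm\ge N_0$, and put $k=\lfloor\lambda(n-1)m/2\rfloor$. Let $T_1,\ldots,T_k$ be admissible types for $K_{n\times m}$, all equal if $n=3$. Then $\lambda K_{n\times m}$ has a 2-factorization of type $[T_1,\ldots,T_k]$.
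\end{theo}

\begin{proof}
Write $K=K_{n\times m}$ and $N=nm$. As in the layering technique of \cite{BS}, split $\lambda K$ into copies of $K$ if $K$ has even degree, and otherwise into copies of $2K$ and at most one copy of $K$. We may thus assume that $\lambda=1$, or that $\lambda=2$ and $K$ has odd degree. Take $t$ and $\varepsilon$ from Theorem~\ref{thm:KS} with $\alpha=1/5$. Choose $n_1$ sufficiently large, and then $N_0$ sufficiently large in terms of $n_1$.

\step{Case 1:} $n\ge n_1$. Each vertex of $K$ has at most $N/n_1$ non-neighbours. Hence $K$ is $(\varepsilon,t)$-typical, and remains so after a 1-factor is removed. Theorem~\ref{thm:KS} settles the case $\lambda=1$.

Let $\lambda=2$, so that $N$ is even. View $K$ as the circulant on $\ZZ_N$ whose differences are the non-multiples of $n$. Form a subgraph $A$ by keeping the differences $\pm1$, discarding $N/2$, and keeping each other pair $\pm j$ independently with probability $1/2$. Then $A$ is regular of even degree and contains a 1-factor $J$. So $2K$ decomposes into the simple graphs $A$, $(K-A)\cup J$ and $K-J$, each regular of even degree.

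Given $s\le t$ vertices $v_i$, the pairs $\pm(y-v_i)$ are distinct and subject to the random choice for all but $tN/n_1+O(1)$ vertices $y$. Each choice affects at most $2t$ vertices $y$. By McDiarmid's inequality, with high probability every such set has $(2^{-s}\pm2t/n_1)N$ common neighbours in each of the first two graphs. Thus Theorem~\ref{thm:KS} applies to all three graphs.

\step{Case 2:} $n<n_1$ and $n\ne3$. Here $m$ is large. If $n=2$, proper 2-colourings of the prescribed 2-factors form an outline, which is automatically flexible. If $n\ge4$, Lemma~\ref{lem:outline} gives a flexible outline. In either case, apply Theorem~\ref{thm:main}.

\step{Case 3:} $n=3$. Now $\lambda=1$, and we seek $m$ copies of one graph $F$. If $t(F)\ge\varepsilon_0m$, use Lemma~\ref{lem:outline} and Theorem~\ref{thm:main}.

Otherwise, let $F'$ be the union of the cycles of $F$ that are not triangles. It has $3s<\varepsilon_0m$ vertices. Colour it properly with three classes of size $s$; then there are $s$ edges between each two classes. Take $X=\ZZ_m$. Label the vertices of $F'$ greedily so that the labels in each class are distinct, and the edges from any one class to any other have distinct differences. At most $3s$ labels are excluded at each step. The translates $F'+w$, for $w\in\ZZ_m$, are then edge-disjoint subgraphs of $K$.

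Delete their edges from $K$, and add a fourth part $\ZZ_m$ in which $w$ is joined to all vertices outside $F'+w$. Every vertex now has exactly $m-s$ neighbours in each other part. By Theorem~\ref{thm:K4}, this graph decomposes into copies of $K_4$. The copies containing $w$ give disjoint triangles that complete $F'+w$ to a copy of $F$.
\end{proof}

Taking one or two types in Theorem~\ref{thm:OP} gives the following.

\begin{cor}
Let $\lambda\ge1$, $n\geq2$ and $nm\ge N_0$. The Oberwolfach Problem for $\lambda K_{n\times m}$ has a solution for every admissible type. If $n\ne3$, the Hamilton-Waterloo Problem for $\lambda K_{n\times m}$ has a solution for every two admissible types and all multiplicities with sum $\lfloor\lambda(n-1)m/2\rfloor$.
\end{cor}

\section{Final Remarks}

The exception for $n=3$ cannot be dropped. If $\lambda m-1$ triangle factors are removed from $\lambda K_{3\times m}$, every vertex is left with one edge to each other part. So every cycle of the last 2-factor has length divisible by 3. The same example shows that Theorem~\ref{thm:main} fails for outlines that are neither rigid nor flexible.

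Different types can still be prescribed for $n=3$ and large $m$ in two situations. One is that all cycle lengths are divisible by 3, by Corollary~\ref{cor:direct}. The other is that every 2-factor has a fixed positive proportion of its vertices outside triangles, by Lemma~\ref{lem:outline} and Theorem~\ref{thm:main}. It would be interesting to characterize all the lists of types that occur.

Unlike the theorem of \cite{BS}, Corollary~\ref{cor:direct} requires $m$ to be large. Some condition on $m$ is unavoidable: for $n=3$, $\lambda=1$ and $m=6$, its conclusion would yield a triangle factorization of $K_{3\times6}$, and hence two orthogonal Latin squares of order 6. Our proof gives no explicit value of $m_0$ or $N_0$, and it does not treat 2-factors containing 2-cycles. Finding the exceptions of small order remains an open problem.

\end{document}
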